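# Quantum-limited readout of interference between separated oscillator wavepackets with an uncalibrated drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase between two separated wavepackets of a mechanical oscillator is revealed by the parity of its quantum number. When parity is read out through a linearly coupled spin, existing methods need a coupling strength that is calibrated ever more precisely as the state grows. Here we show theoretically that this requirement can be removed. We use only a state-dependent force with switched phases, whose strength may lie anywhere in a fixed, arbitrarily wide window. For a cat state of amplitude $\alpha$, six logarithmic phase gates map the parity onto the spin in a single shot. At large $\alpha$ the error vanishes and the duration approaches $2\alpha/\Omega$, where $\Omega$ is the smallest sideband Rabi frequency in the window. With heating at rate $\gamma$, the visibility approaches $\exp(-8\gamma\alpha^3/3\Omega)$. We prove that both values are optimal, constants included, even for a perfectly calibrated linear coupling. A second sequence measures the parity of every state with at most $N$ quanta, with the same tolerance, in a time of the optimal order $\sqrt N/\Omega$.

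---

A superposition of the coherent states $|\alpha\rangle$ and $|-\alpha\rangle$ can be distinguished from their mixture through the parity $\Pi=(-1)^{a^\dagger a}$. Kienzler *et al.* [1] used this to observe interference between trapped-ion wavepackets separated by $\Delta\alpha=15.6$. Decoherence and fluctuations of the Rabi frequency limited the accessible size. Probing in a squeezed Fock basis eased the latter problem, since it can lower the mean quantum number from $\alpha^2$ to about $\alpha$.

Parity has since been measured in a single shot, using an auxiliary mode [2] or a dispersive shift [3], and quantum signal processing has been proposed for related measurements [4]. The closest work to ours is that of Ryan *et al.* [5]. They demonstrated a parity map made of phase-modulated sideband pulses, designed versions that cancel pulse-area errors to low order, and derived a speed limit for a single sideband.

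In the sideband and dispersive methods, a small change of coupling mimics the addition of one quantum. The tolerance therefore shrinks as $1/\alpha^2$, or as $1/\alpha$ in a squeezed basis. Recombining the wavepackets [6], or sampling the coherence peak of the characteristic function [7], needs a displacement matched to their separation with a relative accuracy of order $1/\alpha$. This match is automatic only when the same force has just created the state.

In this Letter we give readout sequences whose tolerance does not shrink with the size of the state. For cat states the tolerance costs nothing asymptotically, in either time or visibility. To our knowledge, no earlier parity measurement with one spin linearly coupled to one mode combines a size-independent tolerance with the optimal order of duration. The results are analytical, and we report no experiment or simulation.

We write $x=(a+a^\dagger)/\sqrt2$, with $[x,p]=i$. The only interaction used is the state-dependent force produced by driving both sidebands,

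$$H=\hbar\lambda\frac{\Omega}{\sqrt2}\,(\sigma_x\cos\phi+\sigma_y\sin\phi)\,q,\qquad q\in\{x,p\}.\tag{1}$$

The phases of the two tones select $\phi$ and $q$. The factor $\lambda$ is constant during a shot but unknown, apart from $1\le\lambda\le w$. The window $w>1$ is arbitrary and fixed.

The spin starts in $(|\uparrow\rangle+|\downarrow\rangle)/\sqrt2$. We say that a sequence *measures the parity of $\psi$ with error $\delta$* if its output lies within a norm distance $\delta$ of

$$\tfrac1{\sqrt2}\big(|\uparrow\rangle\,V\psi+|\downarrow\rangle\,V\Pi\psi\big).\tag{2}$$

Here $V$ is an oscillator unitary, which may depend on $\lambda$ but not on $\psi$. Measuring $\sigma_x$ then misidentifies an even or odd input with probability at most $\delta^2$. The initial and final carrier pulses do not involve the motion and can be protected by ordinary composite pulses [8]. We take them to be ideal.

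Heating at $\gamma$ quanta per unit time adds $-\frac\gamma2\big([x,[x,\rho]]+[p,[p,\rho]]\big)$ to the master equation [9]. We define the *visibility* of a readout as

$$\mathcal V=\big|\mathrm{tr}\big[M\,\mathcal E(|\alpha\rangle\langle-\alpha|\otimes\rho_{\rm spin})\big]\big|,$$

where $\mathcal E$ is the evolution and $M$ is the final spin observable, with $\|M\|\le1$. This is the amplitude of the fringe seen when the phase between the wavepackets is scanned.

Pulse shaping within one Fock basis cannot give a fixed tolerance. Consider any probe of the form

$$H/\hbar=\lambda\,[\,g(t)\,\tilde a\,\sigma_++{\rm h.c.}\,]+\Delta(t)\sigma_z,\tag{3}$$

where $\tilde a$ is the lowering operator of a fixed basis, possibly squeezed or displaced. In the Lamb-Dicke regime this includes the probes of Refs. [1,5]. Starting from $|\downarrow,n\rangle$, the spin signal depends on $\lambda$ and $n$ only through $\lambda\sqrt n$. Once $w\ge\sqrt{N/(N-1)}$, the levels $N$ and $N-1$ can give identical signals. The worst-case probability of a wrong outcome is then at least $1/2$, however long the pulse. At $N=60$ a total spread of $0.85\%$ is enough for this. Methods extends the argument to Ramsey sequences.

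Our first result removes this obstacle for cat states. Their axis must be known, as in Ref. [1], but their size need be known only roughly.

**Theorem 1.** *For each large $A$ there is a sequence of pulses (1), of duration*

$$T=\frac{2A}{\Omega}\big[1+O(A^{-1/3})\big],$$

*that measures the parity of every superposition of $|\alpha\rangle$ and $|-\alpha\rangle$ with error $O(A^{-1/3})$. This holds uniformly for $\lambda\in[1,w]$ and real $\alpha\in[A/w,A]$. In the presence of heating, as $A\to\infty$ with $\gamma A^3/\Omega$ bounded, its visibility is*

$$\mathcal V=\exp\!\Big(-\frac{8\gamma\alpha^2A}{3\Omega}\Big)+o(1).\tag{4}$$

Switching $\phi$ allows one to synthesize gates $e^{-i\sigma_z\varphi(\lambda q)}$ with a chosen even function $\varphi$. This is an application of quantum signal processing [10,11], and such nonlinear gates have been built from linear couplings before [12]. We choose $\varphi$ to be a logarithm. Since $\ln|\lambda q|=\ln|q|+\ln\lambda$, the kick given to the oscillator does not depend on $\lambda$.

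The sequence is

$$U_j=e^{-i\sigma_zc_j\ln|\lambda q_j|},\qquad c_j=(-1)^j\kappa\,(k_j-k_{j-1}),\qquad j=1,\dots,6,\tag{5}$$

with $q_j=x$ for odd $j$ and $q_j=p$ for even $j$. The parameters are $\kappa=(\sqrt2A)^{5/3}$ and

$$(k_0,\dots,k_6)=(0,\;2,\;1,\;-2\nu,\;-\nu,\;\nu-1,\;0),\qquad \nu=2+\sqrt3 .$$

Using $(\nu-1)^2=2\nu$, one finds

$$\sum_{j=1}^5(-1)^jk_j=0,\qquad\sum_{j=1}^5\frac{(-1)^j}{k_j}=0.\tag{6}$$

The first identity gives $\sum_jc_j=0$, so $\lambda$ cancels exactly from the product of the gates. The second removes the leading distortion between the two spin branches.

A wavepacket that starts at $(x_0,0)$ with $\sigma_z=\sigma$ follows this nominal path:

| After gate | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $x/x_0$ | $1$ | $1/2$ | $1/2$ | $1/4$ | $1/4$ | $0$ |
| $\sigma p\,x_0/\kappa$ | $2$ | $2$ | $-4\nu$ | $-4\nu$ | $4(\nu-1)$ | $4(\nu-1)$ |

It moves monotonically to $x=0$, with only a small excursion in $p$. The branches $(x_0,\uparrow)$ and $(-x_0,\downarrow)$ end at the same point for every $x_0$ and $\lambda$, and there they interfere.

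No linear coupling can do asymptotically better. Consider an arbitrary Hamiltonian

$$H/\hbar=B_1(t)\,x+B_2(t)\,p+B_0(t),\qquad\|B_2(t)\|\le\Omega/\sqrt2,\tag{7}$$

where the Hermitian operators $B_i$ act on the spin and on any ancillas. This covers both sidebands at Rabi frequencies up to $\Omega$ and unlimited carrier pulses. It also covers intermediate measurements with feedback, whose records can be stored in the ancillas.

**Theorem 2.** *For real $\alpha>0$, every readout of duration $T$ generated by (7), ending in a measurement of the spin and ancillas, obeys*

$$\mathcal V\le e^{-2(\alpha-\Omega T/2)^2}\quad\text{if }T\le\frac{2\alpha}{\Omega},\qquad\text{and}\qquad \mathcal V\le e^{-8\gamma\alpha_1^3/3\Omega}\quad\text{for all }T.\tag{8}$$

*Here $\alpha_1>0$ solves $\alpha_1+2\gamma\alpha_1^2/\Omega=\alpha$.*

When $\gamma\alpha^3/\Omega$ is bounded, $\alpha_1/\alpha\to1$. Taking $\alpha=A$ and $\lambda=1$ shows that Theorem 1 attains both bounds. For equal Rabi frequency per tone, its duration is asymptotically a factor $\pi$ below the single-sideband limit $2\pi\sqrt N/\Omega$ of Ref. [5] at $N=A^2$.

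The second bound also sets a ceiling on observable size. With $\gamma=10\ {\rm s}^{-1}$ and $\Omega/2\pi=31$ kHz, as quoted in Ref. [1], no readout of the form (7) keeps a visibility of $1/e$ beyond $\Delta\alpha\approx39$.

Wigner-function reconstruction requires the parity of displaced states, which need not lie near any axis. Our last result covers arbitrary states.

**Theorem 3.** *For each sufficiently large $N$ there is a sequence of $O(N)$ pulses (1), of duration*

$$T\le(32+14w)\,\frac{2\sqrt N}{\Omega},$$

*that measures the parity of every state supported on $n\le N$, for every $\lambda\in[1,w]$. Its error is $O(N^{-k})$ for every $k$.*

The order $\sqrt N$ is optimal. A coherent state with $\alpha^2=N-N^{2/3}$ has vanishing weight above $N$, so Theorem 2 requires $T\ge[1-o(1)]\,2\sqrt N/\Omega$.

The construction builds on an observation used in Ref. [1], that parity is the same operator in every squeezed basis. We arrange for the calibration error to do nothing except change that basis. Define the canonical pair

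$$X=\lambda x/\sqrt w,\qquad P=\sqrt w\,p/\lambda,$$

and the shears $C=e^{-i\sigma_zX^2/2}$ and $F=e^{-iP^2/2}$. Since $F^\dagger XF=X+P$,

$$C\,F^\dagger\,C\,F\,C=e^{-i\sigma_zX^2/2}\,e^{-i\sigma_z(X+P)^2/2}\,e^{-i\sigma_zX^2/2}.\tag{9}$$

This is the three-shear form of a quarter turn in phase space, familiar from optics [13]. The two spin states turn in opposite directions, so they differ by $\Pi$ for every $\lambda$.

The difficult gate is $F$, because its strength must *decrease* as the drive grows stronger. We obtain it by using the force along $x$ to sweep a phase step across the momentum distribution. A stronger force spreads the same total phase over a longer distance, and this gives the required factor $1/\lambda^2$.

These results show that a static uncertainty in the coupling does not limit the size of a superposition whose interference can be read out. Within the model, heating sets the limit, at $\alpha\sim(\Omega/\gamma)^{1/3}$.

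Theorems 1 and 3 are asymptotic. We have not evaluated their finite-size corrections, and we claim no advantage at the amplitude $\alpha=7.8$ of Ref. [1]. We assume a linear coupling and the rotating-wave approximation, whereas Ref. [5] also applies outside the Lamb-Dicke regime. Dephasing and drifts of $\lambda$ within a shot are not corrected. The constant in Theorem 3 is large, and its optimal value remains open.

## Methods

We measure a duration $T$ by its *area* $\Omega T/\sqrt2$. Known rotations about $z$ are exact and take no time, since they amount to shifting the phases of all later pulses. Implied constants may depend on $w$ and on the order $k$, but not on $\lambda$ or on the size of the state. We write $O(R^{-\infty})$ for a quantity that is $O(R^{-k})$ for every $k$.

### Synthesis of phase gates

We use the following result (Ref. [11], Theorems 3 and 5, written in the variable $\cos(\theta/2)$). Let $f_{\rm e}$ and $f_{\rm o}$ be real trigonometric polynomials in $\theta$ of degree at most $d$, even and odd respectively, with $f_{\rm e}^2+f_{\rm o}^2\le1$. Then some product of $2d$ factors $e^{i\theta\sigma_x/2}$, interleaved with fixed $z$ rotations, equals $f_{\rm e}+if_{\rm o}\sigma_x$ plus terms in $\sigma_y$ and $\sigma_z$.

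Each phase function below is real and smooth on an interval $[-t_0,t_0]$, and constant near its ends. We continue it by reflection, so that it has period $L=4t_0$. We say that it has *type $(K,b)$*, with $b\ge1$, if $|\varphi'|\le K$ and $\varphi^{(n)}=O(b^n)$ for each $n\ge2$.

**Lemma 1.** *If $\varphi$ is odd and of type $(K,b)$, and $B\ge b$, then a sequence of area at most $K+B$ implements $e^{i\sigma_x\varphi(\lambda q)}$ with operator-norm error $O((b/B)^k)$ for every $k$. The sequence does not depend on $\lambda$. The same holds for $\sigma_y$.*

*Proof.* Choose a real, even Schwartz function $\zeta$ with $\zeta(0)=1$ and spectrum in $[-\frac14,\frac14]$. Put

$$G(s)=\zeta(Bs)\,\frac{\sin[(K+B/2)s]}{\pi s}.$$

Its Fourier transform equals $1$ at frequencies up to $K+B/4$ and vanishes beyond $K+3B/4$. For $f=e^{i\varphi}$ we have

$$(G*f)(t)=f(t)\int G(s)\,e^{i\varphi'(t)s}\,g(s)\,ds,\qquad g(s)=e^{i[\varphi(t+s)-\varphi(t)-\varphi'(t)s]}.$$

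Since $|\varphi'(t)|\le K$, the kernel $G(s)e^{i\varphi'(t)s}$ has integral $1$, and all its higher moments vanish. The chain rule gives $g^{(k)}(s)=O\big(b^k(1+b|s|)^k\big)$. Taylor's theorem therefore yields

$$\delta:=\sup|G*f-f|=O\Big(\int\frac{|\zeta(Bs)|}{|s|}\,(b|s|)^k(1+b|s|)^k\,ds\Big)=O\big((b/B)^k\big).$$

The function $\tilde f=(G*f)/(1+\delta)$ is a trigonometric polynomial in $\theta=2\pi t/L$, of degree at most $d=\lfloor(K+B)L/2\pi\rfloor$. Its real part is even and its imaginary part is odd. Moreover $|\tilde f|\le1$ and $|\tilde f-f|\le2\delta$.

Apply the quoted result with $f_{\rm e}+if_{\rm o}=\tilde f$ and $t=\lambda q$. Each factor is a pulse of area $\pi/L$, so the total area is $2d\pi/L$, which lies within $2\pi/L$ below $K+B$. The product and the target both lie in SU(2), so their squared distance is $2-2\,{\rm Re}(\tilde f\bar f)\le4\delta$. Since $k$ is arbitrary, the claim follows. Shifting all phases by $\pi/2$ replaces $\sigma_x$ by $\sigma_y$. ∎

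**Lemma 2.** *Let $\varphi$ be even and of type $(K,b)$, and equal to either $0$ or $t^2/2w$ on $[-1,1]$. Then $e^{-i\sigma_z\varphi(\lambda q)}$ can be implemented with area $K+O(B)$ and error $O((b/B)^k)$.*

*Proof.* Fix a smooth odd function $f_2$ with $\pi t/4\le f_2\le\pi/4$ on $[0,1]$ and $f_2=\pi/4$ for $t\ge\frac12$. On $[-1,1]$ define odd functions by

$$\sin f_1=\frac{\sin\varphi}{\sin2f_2},\qquad\tan2f_3=\tan f_1\cos2f_2 .$$

They are smooth, because $|\sin2f_2|\ge|t|$ and $|\sin\varphi|\le t^2/2$. For $\frac12\le|t|\le1$ they reduce to $f_1=\varphi\,{\rm sgn}\,t$ and $f_3=0$. We use these expressions for $1\le|t|\le t_0$ as well. Now

$$e^{if_2\sigma_x}e^{if_1\sigma_y}e^{-if_2\sigma_x}=\cos f_1+i\sin f_1\cos2f_2\,\sigma_y-i\sin\varphi\,\sigma_z .$$

Multiplying on both sides by $e^{-if_3\sigma_y}$ removes the $\sigma_y$ term and leaves the $\sigma_z$ term unchanged. The result is $e^{-i\varphi\sigma_z}$.

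Apply Lemma 1 to the five factors. The function $f_1$ has type $(K+O(1),b)$, while $f_2$ and $f_3$ have type $(O(1),1)$. ∎

### The logarithmic sequence

Here we prove the noiseless part of Theorem 1. Set $R=\sqrt2A$ and $x_0=\sqrt2\alpha$, so that $\kappa=R^{5/3}$.

*Exact gates.* The Mellin transform diagonalizes $D=(xp+px)/2$ together with $\Pi$. The generalized eigenfunctions are

$$e_{I,\epsilon}(x)=|x|^{-1/2+iI}({\rm sgn}\,x)^\epsilon,\qquad I\in\mathbb R,\quad\epsilon\in\{0,1\},$$

with eigenvalues $I$ and $(-1)^\epsilon$. The Fourier transform of $e_{I,\epsilon}$ is $(-i)^\epsilon m_\epsilon(I)\,e_{-I,\epsilon}(p)$, where [14]

$$m_\epsilon(I)=2^{iI}\,\frac{\Gamma(\frac14+\frac\epsilon2+\frac{iI}2)}{\Gamma(\frac14+\frac\epsilon2-\frac{iI}2)}.$$

It follows that

$$|x|^{-ic}e_{I,\epsilon}=e_{I-c,\epsilon},\qquad |p|^{-ic}e_{I,\epsilon}=\frac{m_\epsilon(I)}{m_\epsilon(I+c)}\,e_{I+c,\epsilon}.$$

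The factors $\lambda^{-i\sigma c_j}$ in (5) cancel. For $\sigma_z=\sigma$, the product $U_6\cdots U_1$ is therefore multiplication by the unimodular function

$$V_\sigma(I,\epsilon)=\prod_{j=1}^6m_\epsilon(I+\sigma\kappa k_j)^{(-1)^{j+1}}.$$

The factor with $j=6$ is the same for both spins. For the others we use Stirling's formula,

$$\arg m_\epsilon(y)=S(y)+\tfrac\pi2(\epsilon-\tfrac12)\,{\rm sgn}\,y+O(1/|y|),\qquad S(y)=y\ln|y|-y .$$

For $|I|\le|y|/2$,

$$S(I+y)-S(I-y)=2S(y)+I^2/y+O(I^4/|y|^3).$$

In the ratio $V_+/V_-$, the terms in $I^2$ cancel by (6). Also $\sum_{j=1}^5(-1)^{j+1}{\rm sgn}\,k_j=1$. Hence

$$V_+/V_-=e^{i\chi}(-1)^\epsilon+O\big(I^4/\kappa^3+1/\kappa\big),\tag{10}$$

where $\chi$ is a known constant, which we remove by a $z$ rotation. We derived (10) for $|I|\le\kappa/2$. It holds trivially for larger $|I|$, because $|V_+/V_-|=1$.

Displacing by $\pm x_0$ turns $D$ into $D\pm x_0p$, so $\|D^4|\pm\alpha\rangle\|=O(R^4)$. The exact gates thus produce (2) with error $O(R^4/\kappa^3)=O(1/R)$.

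*Regularization.* Let $Q_j=R$ for the gates in $x$, and $Q_j=\kappa/R=R^{2/3}$ for the gates in $p$. As $\lambda$ and $\alpha$ vary, the nominal value of $|\lambda q_j|$ at gate $j$ fills an interval $[t_j^-,t_j^+]$. By the table, both endpoints are of order $Q_j$.

Replace $c_j\ln|t|$ by an even function $\varphi_j$ that vanishes on $[-1,1]$. We take $\varphi_j'=c_j/t$ on the interval just described, enlarged by a margin $R^{-1/3}Q_j$. Outside it, $\varphi_j'$ ramps to zero over a distance of order $Q_j$, with its corners rounded on the scale of the margin. Then

$$|\varphi_j'|\le\big[1+O(R^{-1/3})\big]\frac{|c_j|}{t_j^-},\qquad\varphi_j^{(n)}=O(\kappa/Q_j^2)\quad(n\ge2).\tag{11}$$

In particular we may take $b=R^{1/6}$.

Follow one wavepacket with one spin value through the regularized gates. Let $(\bar x,\bar p)$ be its nominal position, and define its relative width

$$\Lambda=\frac{\|(x-\bar x)\psi\|}{R}+\frac{\|(p-\bar p)\psi\|}{\kappa/R}.$$

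Initially $\Lambda=O(R^{-2/3})$. A gate in $x$ maps $p$ to $p-\sigma\lambda\varphi_j'(\lambda x)$, and moves the nominal point by the same rule. By (11), it increases $\|(p-\bar p)\psi\|$ by at most $O(\kappa/R^2)\,\|(x-\bar x)\psi\|$. Likewise, a gate in $p$ increases $\|(x-\bar x)\psi\|$ by at most $O(R^2/\kappa)\,\|(p-\bar p)\psi\|$. Each gate, or any fraction of one, therefore multiplies $\Lambda$ by at most a constant. So $\Lambda=O(R^{-2/3})$ throughout.

By Chebyshev's inequality, the part of the state outside the enlarged interval has norm $O(R^{-1/3})$. Inside that interval, the regularized and exact gates agree up to a known $z$ rotation. Summing over the six gates and the four branches gives a total error $O(R^{-1/3})$.

*Duration.* For the gates in $p$, the value $t_j^-$ is reached at $\lambda=1$ and $x_0=R$. The table gives $|c_j|/t_j^-=R/2,\ R/4,\ R/4$ for $j=2,4,6$. For the gates in $x$, $|c_j|/t_j^-=O(R^{2/3})$.

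Divide each gate in $p$ into $\lceil R^{1/3}\rceil$ equal parts. Implement each part, and each gate in $x$, by Lemma 2 with $B=R^{1/3}$. The synthesis error is $O(R^{-\infty})$. The total area is $R+O(R^{2/3})$, which is the duration stated in Theorem 1. ∎

### Heating during the readout

Here we prove (4). Let $\psi_\pm(t)$ be the noiseless spin-motion states that start from $|\pm\alpha\rangle$, and put $x_c(t)=x_0(1-t/T)$. At all times,

$$\|(x\mp x_c)\psi_\pm\|+\|p\,\psi_\pm\|=O(R^{2/3}).\tag{12}$$

Between the parts of the sequence, this follows from the table and the bound on $\Lambda$. Synthesis errors do not affect it, since they are $O(R^{-\infty})$ and fourth moments are polynomially bounded. Within a part, the area is $O(R^{2/3})$, and a quadrature can change by at most $w$ times that area.

The heating equation is the average over unitary evolutions with the added random Hamiltonian $\hbar\sqrt\gamma\,(x\dot W_1+p\dot W_2)$, where $W_1$ and $W_2$ are independent Wiener processes. Write the noisy states as

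$$\exp\Big(\mp i\sqrt\gamma\int x_c\,dW_1\Big)\,\psi'_\pm .$$

Then $\psi'_\pm$ evolves with $x$ replaced by $x\mp x_c$ in the noise term. Its mean obeys

$$\partial_t\,\mathbb E\psi'_\pm=(-iH/\hbar-Z_\pm)\,\mathbb E\psi'_\pm,\qquad Z_\pm=\tfrac\gamma2\big[(x\mp x_c)^2+p^2\big]\ge0 .$$

For $e=\mathbb E\psi'_\pm-\psi_\pm$, completing the square gives

$$\partial_t\|e\|^2=-2\langle e|Z_\pm|e\rangle-2\,{\rm Re}\langle e|Z_\pm|\psi_\pm\rangle\le\tfrac12\langle\psi_\pm|Z_\pm|\psi_\pm\rangle .$$

By (12), $\|e(T)\|^2=O(\gamma TR^{4/3})$. This is $O(R^{-2/3})$ when $\gamma A^3/\Omega$ is bounded. Since $\psi'_\pm$ has unit norm, $\mathbb E\|\psi'_\pm-\psi_\pm\|^2\le2\|e\|\to0$.

Only the random phases therefore survive. The noiseless visibility is $1-o(1)$, so

$$\mathcal V=\mathbb E\,e^{-2i\sqrt\gamma\int x_c\,dW_1}+o(1)=e^{-2\gamma x_0^2T/3}+o(1).$$

Substituting $x_0^2=2\alpha^2$ and the value of $T$ gives (4). ∎

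### Bounds on duration and visibility

We prove Theorem 2 with exponential weights, in the manner of Combes and Thomas [15], but with a weight that varies in time. Put $v=\Omega/\sqrt2$ and $x_0=\sqrt2\alpha$. Let $\rho(t)$ evolve from $|\alpha\rangle\langle-\alpha|\otimes\rho_{\rm spin}$, and define

$$\varrho(t)=e^{-s(t)x}\rho(t)\,e^{s(t)x},\qquad s(t)\ge0 .$$

The observable $M$ commutes with $x$, so $\mathcal V=|{\rm tr}\,M\varrho(T)|\le\|\varrho(T)\|_1$. A Gaussian integral gives $\|\varrho(0)\|_1=e^{-2s(0)x_0+s(0)^2}$.

Write $\mathcal X=[x,\cdot\,]$ and $\mathcal P=[p,\cdot\,]$. From $e^{-sx}pe^{sx}=p-is$ we obtain

$$\dot\varrho=-\tfrac i\hbar[H,\varrho]-s[B_2,\varrho]-\big(\dot s\,\mathcal X+\tfrac\gamma2\mathcal X^2\big)\varrho-\tfrac\gamma2\mathcal P^2\varrho .$$

The first and last terms generate contractions of the trace norm. The second increases it at a rate of at most $2vs$. The third generator equals

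$$-\tfrac\gamma2(\mathcal X+\dot s/\gamma)^2+\dot s^2/2\gamma .$$

The exponential of the squared term is a Gaussian average of the isometries $e^{iy(\mathcal X+\dot s/\gamma)}$ with $y$ real, so it is also a contraction. Adding the rates by the Trotter formula gives

$$\ln\mathcal V\le-2s(0)x_0+s(0)^2+\int_0^T\Big(2vs+\frac{\dot s^2}{2\gamma}\Big)dt.\tag{13}$$

For constant $s$ the last term is absent, and the bound also holds at $\gamma=0$.

The constant choice $s=x_0-vT$ gives $\ln\mathcal V\le-(x_0-vT)^2$. This is the first bound in (8).

For the second bound, put $x_1=\sqrt2\alpha_1$. Take $s(t)=\gamma(x_1-vt)^2/v$ until $t=x_1/v$, and $s=0$ afterwards. The definition of $\alpha_1$ is equivalent to $x_0=x_1+s(0)$. The integral in (13) is at most $\frac43s(0)x_1$. Hence

$$\ln\mathcal V\le-\tfrac23s(0)x_1-s(0)^2\le-\frac{8\gamma\alpha_1^3}{3\Omega}.\qquad∎$$

### The shear sequence

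Here we prove Theorem 3.

*Exact gates.* In the $X$ representation, the operator $e^{-iX^2/2}e^{-iP^2/2}e^{-iX^2/2}$ has kernel $(2\pi i)^{-1/2}e^{-iXX'}$. It is $e^{-i\pi/4}$ times the Fourier transform, so its square is $-i\Pi$. Replacing $P$ by $X+P$ conjugates it by $e^{-iX^2/2}$, which commutes with $\Pi$.

Thus (9) acts as a unitary $V$ with $V^2=-i\Pi$ for spin up, and as $V^\dagger=iV\Pi$ for spin down. After a fixed $z$ rotation this is (2).

*Ranges.* Put $m=\lceil N^{2/3}\rceil$ and $R^2=2(N+2m)$. For $\psi$ supported on $n\le N$ and any rotated quadrature $q$, we have $\|q^m\psi\|\le[2(N+m)]^{m/2}$. The part of $\psi$ with $|q|>R$ therefore has norm at most

$$\Big(\frac{N+m}{N+2m}\Big)^{m/2}=O(R^{-\infty}).$$

In terms of the initial operators, the five exact gates act on the quadratures

$$X,\qquad P-\sigma X,\qquad(1-\sigma)X+P,\qquad(1-2\sigma)X+(1-\sigma)P,\qquad\sigma(X+P).$$

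Now $X/\sqrt w=(\lambda/w)x$ and $P/\sqrt w=p/\lambda$, and both coefficients are at most $1$. Up to an error $O(R^{-\infty})$, the five quadratures are therefore bounded by $c\sqrt w\,R$, with

$$c=1,\quad\sqrt2,\quad\sqrt5,\quad\sqrt{13},\quad\sqrt2 .$$

By the triangle inequality it suffices to approximate each gate on its own range.

*The gates $C$.* We need $\varphi(t)=t^2/2w$ for $|t|=|\lambda x|\le cwR$. Cut $\varphi'$ off smoothly over a further unit interval. The resulting function has type $(cR+1,\sqrt R)$. Lemma 2 with $B=R^{2/3}$ gives area $cR+O(R^{2/3})$ and error $O(R^{-\infty})$.

*The gates $F$.* Put $u=p/\lambda$. We need $F=e^{-iwu^2/2}$ on $|u|\le E$, where $E=cR$.

Fix a smooth odd step $\Theta$ with $\Theta(t)=\frac12$ for $t\ge1$ and $0\le\Theta'\le0.51$. Set

$$\ell=E/3,\qquad Y=E+\ell,\qquad J=\lceil R^{1/3}\rceil,\qquad h=Y/J,\qquad y_j=(j+\tfrac12)h .$$

The pulse $W(y)=e^{-i\sigma_xy\lambda x}$ has area $|y|$ and satisfies $W(y)^\dagger uW(y)=u-\sigma_xy$. Define

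$$G_j=\exp\big[-i\sigma_x\,wh\,y_j\,\Theta(\lambda p/\ell)\big].$$

We have $\lambda p=\lambda^2u$, and the points $y_j$ with $-J\le j<J$ are symmetric about zero. The spin therefore drops out of the product:

$$\prod_{j=-J}^{J-1}W(y_j)^\dagger G_jW(y_j)=e^{-iw\Phi(u)},\qquad\Phi(u)=h\sum_jy_j\,\Theta\!\Big(\frac{\lambda^2(u-y_j)}{\ell}\Big).\tag{14}$$

With $\ell'=\ell/\lambda^2\le\ell$, differentiation gives

$$\Phi'(u)=h\sum_jf(y_j),\qquad f(y)=\frac y{\ell'}\,\Theta'\!\Big(\frac{u-y}{\ell'}\Big).$$

For $|u|\le E$ the function $f$ vanishes outside $[-Y,Y]$, so the sum extends to all integers $j$. Because $\Theta'$ is even and has unit integral, $\int f\,dy=u$ for every $\lambda$. Also $\|f^{(k)}\|_1=O(Y\ell'^{-k})$ and $h/\ell'\le4w^2/J$. Poisson summation then gives $\Phi'(u)=u+O(YJ^{-k})$ for every $k\ge2$. Hence

$$\Phi(u)=\Phi(0)+u^2/2+O(R^{-\infty}).$$

The constant $\Phi(0)$ contributes only a global phase, so (14) implements $F$. Reversing the sign in every $G_j$ gives $F^\dagger$.

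Implement each $G_j$ by Lemma 1, with $K=0.51\,wh|y_j|/\ell$, $b=1$, $B=R^{1/3}$ and $t_0=w^2(E+Y)$. The exact factors in (14) preserve the range $|u|\le E$, so the $2J$ synthesis errors sum to $O(R^{-\infty})$.

Adjacent displacements merge into the path $0\to-Y\to Y\to0$, of area at most $4Y$. Since $h\sum_j|y_j|=Y^2$, the area of one gate $F$ is at most

$$4Y+0.51\,wY^2/\ell+2JB=\big(\tfrac{16}3+2.72\,w\big)E+O(R^{2/3}).$$

*Duration.* Up to $O(R^{2/3})$, the five gates have total area at most

$$\Big[1+\sqrt5+\sqrt2+(\sqrt2+\sqrt{13})\big(\tfrac{16}3+2.72\,w\big)\Big]R<(31.5+13.7\,w)R .$$

Since $R/\sqrt{2N}\to1$, this gives the stated duration for large $N$. Every pulse supplied by Lemma 1 has area of order $1/R$, and there are $O(J)$ other pulses. The total number of pulses is therefore $O(R^2)=O(N)$. ∎
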